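\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\textbf{A First Order Approach to\\ Axially Symmetric Helfrich Spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\'opez, Palmer and P\'ampano characterized the non-round axially symmetric Helfrich spheres by the reduced membrane equation together with a rescaling condition. We give a short proof of their theorem that starts from the definition of the energy and rests on a linear system of two first order ordinary differential equations. It applies to $\mathcal{C}^2$ immersions and uses neither the fourth order Euler-Lagrange equation nor elliptic regularity. The original argument takes the surface to be glued along a single circle. We need slightly less, and we show by embedded examples that an assumption of this kind cannot be avoided.
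\end{abstract}

\section{Introduction}

In Helfrich's model \cite{H}, a vesicle bounded by a lipid bilayer is represented by a closed surface $\Sigma$ in $\R^3$. When neither area nor volume is prescribed, its equilibrium shapes are the critical points of
$$\mathcal{H}[\Sigma]:=\int_\Sigma (H+c_o)^2\,d\Sigma\,.$$
Here $H$ is the mean curvature and the constant $c_o$, the spontaneous curvature, records the difference between the two sides of the bilayer. Writing $K$ for the Gaussian curvature, smooth equilibria solve the fourth order equation
\begin{equation}\label{EL}
\Delta H+2(H+c_o)\left(H(H-c_o)-K\right)=0\,.
\end{equation}

For surfaces of revolution, \eqref{EL} has a first integral, found by Zheng and Liu \cite{ZL} (see \cite{Tu} for a recent account). Palmer and P\'ampano \cite{PP1} lowered the order once more. They proved that a smooth axially symmetric critical disc with $H\not\equiv -c_o$ satisfies, for a suitable origin of the height $z$ along the axis, the \emph{reduced membrane equation} $H+c_o=-\nu_3/z$, where $\nu_3$ is the vertical component of the unit normal. We always read this equation as
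\begin{equation}\label{RME}
z\,(H+c_o)+\nu_3=0\,,
\end{equation}
which also makes sense at height zero. L\'opez, Palmer and P\'ampano \cite[Theorem 4.1]{LPP} then showed that an axially symmetric topological sphere with non-constant mean curvature is critical exactly when it satisfies both \eqref{RME} and the \emph{rescaling condition}
\begin{equation}\label{rc}
\int_\Sigma (H+c_o)\,d\Sigma=0\,.
\end{equation}

Their proof of necessity combines the theorem of \cite{PP1} with the real analyticity of equilibria, and treats $c_o=0$ separately. For sufficiency, they analyze the generating curves of \eqref{RME} and the regularity, up to third order, of the surface obtained by gluing two discs along a circle in $\{z=0\}$. They then use that \eqref{RME} implies \eqref{EL}, and compare the boundary terms of the first variation with the flux associated with dilations.

The purpose of this paper is to give a more direct proof. In Section 2 we show that criticality amounts to a linear first order system for $H+c_o$ and a Lagrange multiplier, together with one algebraic relation (Proposition \ref{system}). In Section 3 we deduce both implications (Theorem \ref{main}) from one computation, which shows that the left-hand side of \eqref{RME} obeys the same linear system. Beyond calculus, we only need the du Bois-Reymond lemma and uniqueness for linear ordinary differential equations. The surface need not be embedded, and all values of $c_o$ are handled together.

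Two of the ideas are borrowed. Writing the axially symmetric problem as a first order system with a multiplier is standard in the physics of vesicles \cite{JS,SBL}. Obtaining \eqref{RME} from the proportionality of two solutions of a linear equation is due to Palmer and P\'ampano \cite[Theorem 4.1]{PP1}, who worked on $\mathcal{C}^4$ surfaces with a second order equation at its singular point on the axis. In first order form, the proportionality becomes an algebraic identity, and the same equations yield the rescaling condition and the converse.

One hypothesis has to be made explicit. The proof of sufficiency in \cite{LPP} uses that the surface meets $\{z=0\}$ in a single circle, although the statement does not say so. We allow any number of circles, provided that $H$ is $\mathcal{C}^1$ across all but one of them. Without any such restriction sufficiency is false, for every $c_o$. This is shown in the Appendix, which plays no role in the proof of the theorem.

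\section{Axially Symmetric Equilibria}

Let $\Sigma$ be a topological sphere and $X:\Sigma\longrightarrow\R^3$ a $\mathcal{C}^2$ immersion, symmetric about the $z$-axis. Its generating curve $\gamma(s)=(r(s),z(s))$, parameterized by arc length $s\in[0,\ell]$, is of class $\mathcal{C}^2$. It has $r>0$ on $(0,\ell)$, while $r=0$ and $r'=\pm1$ at the two poles. We write $T=(r',z')=(\cos\varphi,\sin\varphi)$ and direct $s$ so that the unit normal is $\nu=(-z',r')$. In particular, $\nu_3=r'$. The principal curvatures $\kappa_1=\varphi'$ and $\kappa_2=z'/r$ are continuous on $[0,\ell]$, and $h:=H+c_o$ satisfies
\begin{equation}\label{h}
2h=\kappa_1+\kappa_2+2c_o\,.
\end{equation}

\begin{definition}
The immersion $X$ is critical for $\mathcal{H}$ if, for every $\mathcal{C}^2$ field $V:\Sigma\longrightarrow\R^3$, the derivative $\delta\mathcal{H}$ of the energy of $X+\epsilon V$ vanishes at $\epsilon=0$.
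\end{definition}

\begin{proposition}\label{system}
The immersion $X$ is critical if and only if $h\in\mathcal{C}^1(0,\ell)$ and there is a function $\mu\in\mathcal{C}^1(0,\ell)$ such that
\begin{gather}
h'=z'\mu\,,\qquad (r^2\mu)'=2c_o\,rh\,,\label{lin}\\
r'\mu=h(h-\kappa_1)\,.\label{alg}
\end{gather}
\end{proposition}

\begin{proof}
The first variation is a continuous linear function of $V$, and it is invariant under the compact group $O(2)$ of isometries that fix the axis pointwise. Averaging over this group, as in \cite{Pa}, we may restrict ourselves to invariant fields. These are variations $V=(\delta r,\delta z)$ of $\gamma$ with $\delta r=0$ at the poles. Write $V'=\alpha T+\beta\nu$, so that
$$\delta\lvert\gamma'\rvert=\alpha\,,\qquad\delta\varphi=\beta\,,\qquad \delta r'=\alpha r'-\beta z'\,,\qquad \delta z'=\alpha z'+\beta r'\,.$$
In an arbitrary parameter, the energy is $2\pi\int h^2\omega$, where $\omega=r\lvert\gamma'\rvert$ and $2h\omega=r\varphi'+z'+2c_o\omega$. Therefore
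\begin{align*}
\delta(h^2\omega)&=h\,\delta(2h\omega)-h^2\delta\omega\\
&=h\left(\kappa_1\delta r+r\beta'+\alpha z'+\beta r'\right)+h(2c_o-h)(\delta r+r\alpha)\\
&=h\,(r\beta)'+rh(h-\kappa_1)\,\alpha+h(h-\kappa_2)\,\delta r\,,
\end{align*}
by \eqref{h}. If $P$ is any primitive of $h(h-\kappa_2)$, integrating the last term by parts gives
\begin{equation}\label{fv}
\frac{\delta\mathcal{H}}{2\pi}=\int_0^\ell\Big(h\,(r\beta)'+Pz'\beta+\big(rh(h-\kappa_1)-Pr'\big)\alpha\Big)ds\,.
\end{equation}
Note also that, when \eqref{alg} holds, $(r^2\mu)'=rh(h-\kappa_1)+r(r\mu)'$. By \eqref{h}, the second equation in \eqref{lin} is then equivalent to
\begin{equation}\label{prim}
(r\mu)'=h(h-\kappa_2)\,.
\end{equation}

If \eqref{lin} and \eqref{alg} hold, we may thus take $P=r\mu$. The integrand in \eqref{fv} becomes $(hr\beta)'$, and $\delta\mathcal{H}=0$ because $r$ vanishes at the poles.

Conversely, let $X$ be critical. Every pair of compactly supported functions $\alpha,\beta\in\mathcal{C}^1(0,\ell)$ with
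$$\Lambda(\alpha,\beta):=\int_0^\ell(\alpha r'-\beta z')\,ds=0$$
comes from a $\mathcal{C}^2$ field on $\Sigma$, namely $V(s)=\int_0^s(\alpha T+\beta\nu)$, which is constant and vertical near each pole. So the right-hand side of \eqref{fv}, as a linear function of $(\alpha,\beta)$, vanishes on the kernel of $\Lambda$ and is a multiple of $\Lambda$. After adding a constant to $P$, it vanishes for all compactly supported $\alpha,\beta$. Put $\mu:=P/r$. Varying $\alpha$ gives \eqref{alg}. Varying $r\beta$ and applying the du Bois-Reymond lemma gives $h\in\mathcal{C}^1(0,\ell)$ and $h'=z'\mu$. Finally, \eqref{prim} holds by the definition of $P$.
\end{proof}

\begin{rem}
Although we will not need it, here is the link with \eqref{EL}. When $h\in\mathcal{C}^2(0,\ell)$, the field $F:=r\left(h(h-\kappa_1)T-h'\nu\right)$, which represents the force across a parallel \cite{CG}, satisfies $F'=(h(h-\kappa_2),0)-rW\nu$, where $W$ is the left-hand side of \eqref{EL}. The conditions of Proposition \ref{system} give $F=(r\mu,0)$, hence $W=0$. Conversely, if $W=0$ on $(0,\ell)$, then $(rh')'$ is bounded, so $rh'$ has a limit at $s=0$. This limit is zero because $h$ is bounded. Thus $F$ is horizontal, and we recover \eqref{lin} and \eqref{alg}.
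\end{rem}

\section{Characterization of Axially Symmetric Helfrich Spheres}

We call a parallel $s=s_*\in(0,\ell)$ a \emph{seam} if $H$ is not of class $\mathcal{C}^1$ in any neighborhood of it. The theorem of L\'opez, Palmer and P\'ampano can then be stated as follows.

\begin{theorem}\label{main}
Let $X:\Sigma\longrightarrow\R^3$ be a $\mathcal{C}^2$ immersion of a topological sphere, symmetric about the $z$-axis, whose mean curvature is not constant.
\begin{enumerate}[(i)]
\item If $X$ is critical for $\mathcal{H}$, then it satisfies the reduced membrane equation \eqref{RME}, after a vertical translation, and the rescaling condition \eqref{rc}. Moreover, $c_o\neq0$ and $X$ has no seams.
\item If $X$ satisfies \eqref{RME} and \eqref{rc} and has at most one seam, then it is critical for $\mathcal{H}$.
\end{enumerate}
\end{theorem}

\begin{rem}
A $\mathcal{C}^3$ immersion has no seams. A solution of \eqref{RME} can only have seams in $\{z=0\}$, since $h=-r'/z$ is $\mathcal{C}^1$ elsewhere. Hence (ii) covers every surface made of two discs glued along a circle at height zero, which is the setting of \cite[Lemmas 4.4 and 4.5]{LPP}.

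Nothing is lost by measuring $z$ along the axis. If \eqref{RME} held for the height in another direction, its dependence on the angle of rotation would force $rh=z'$, that is, $\kappa_2-\kappa_1=2c_o$. Since the poles are umbilic, the surface would be totally umbilical and $H$ would be constant.
\end{rem}

Both parts of the theorem come from the next lemma.

\begin{lemma}\label{key}
Suppose that $h$ is $\mathcal{C}^1$ on an open subinterval of $(0,\ell)$, and let $\mu$ be any $\mathcal{C}^1$ function there. Then
$$u:=zh+r'\,,\qquad v:=z\mu+h-\kappa_1$$
are of class $\mathcal{C}^1$ and satisfy
\begin{align}
u'-z'v&=z\,(h'-z'\mu)\,,\label{i1}\\
(r^2v)'-2c_o\,ru&=z\left((r^2\mu)'-2c_o\,rh\right)-r^2(h'-z'\mu)\,,\label{i2}\\
\mu u-hv&=r'\mu-h(h-\kappa_1)\,.\label{i3}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{i1} follows from $r''=-\kappa_1z'$, and \eqref{i3} is immediate. By \eqref{h}, we have $r^2(h-\kappa_1)=rz'+(2c_o-h)r^2$, which is $\mathcal{C}^1$. Using $z''=\kappa_1r'$, we find
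$$\left(r^2(h-\kappa_1)\right)'=rr'(\kappa_2+\kappa_1+4c_o-2h)-r^2h'=2c_o\,rr'-r^2h'\,.$$
Adding $(zr^2\mu)'-2c_o\,ru$ to both sides gives \eqref{i2}.
\end{proof}

Observe that \eqref{RME} is the equation $u=0$, and that \eqref{rc} reads $\int_0^\ell rh\,ds=0$.

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Proposition \ref{system} there are no seams, and there is a function $\mu$ satisfying \eqref{lin} and \eqref{alg}. All three right-hand sides in Lemma \ref{key} then vanish. By \eqref{i1} and \eqref{i2}, the pair $(u,v)$ solves on $(0,\ell)$ the same linear system \eqref{lin} as $(h,\mu)$. By \eqref{i3}, at a point where $h\neq0$ we have $(u,v)=A(h,\mu)$ for some $A\in\R$, and by uniqueness this holds on all of $(0,\ell)$. Thus $(z-A)h+r'=0$, which is \eqref{RME} after a vertical translation.

Since $r'=\pm1$ at the poles, \eqref{alg} shows that $\mu$ is bounded near them. Integrating the second equation in \eqref{lin}, we obtain
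\begin{equation}\label{mu}
r^2\mu=2c_o\int_0^s rh\,.
\end{equation}
If $c_o$ were zero, then $\mu=0$ and $h'=z'\mu=0$, contrary to the hypothesis. So $c_o\neq 0$, and letting $s\to\ell$ in \eqref{mu} gives \eqref{rc}.

(ii) Now $u=0$. At a zero of $z$ we have $r'=0$ and $z'=\pm1$, so these zeros form a finite subset $Z$ of $(0,\ell)$. Away from $Z$, the function $h=-r'/z$ is $\mathcal{C}^1$, and so is $\mu:=(\kappa_1-h)/z$, by \eqref{h}. For this choice $v=0$, and Lemma \ref{key} shows that \eqref{lin} and \eqref{alg} hold on $(0,\ell)\setminus Z$. Consequently,
$$m:=r^2\mu-2c_o\int_0^s rh$$
is a step function whose jumps lie in $Z$. On both sides of a point of $Z$ we have $\mu=h'/z'$, so $m$ can only jump at a seam. Since $z\neq 0$ at the poles, $\mu$ is bounded near them. Hence $m=0$ near $s=0$ and, by \eqref{rc}, also near $s=\ell$.

A step function that vanishes near both ends and has at most one jump is zero. Thus \eqref{mu} holds, and it extends $\mu$ to a $\mathcal{C}^1$ function on $(0,\ell)$. As $h$ is continuous and $h'=z'\mu$ outside a finite set, $h$ is $\mathcal{C}^1$ on $(0,\ell)$ too. By continuity, \eqref{lin} and \eqref{alg} hold throughout $(0,\ell)$, and $X$ is critical by Proposition \ref{system}.
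\end{proof}

\section{Appendix. Solutions with Several Seams}

When there are several seams, the rescaling condition only forces the jumps of $m$ to add up to zero. We show here that they can cancel, so that the restriction in Theorem \ref{main}(ii) cannot be dropped. The examples are built from the spherical catenoids of hyperbolic space \cite{Mo}. That these have $H'\neq0$ at their ideal boundary was noted in \cite{PP2}.

\begin{proposition}\label{example}
For every $c_o\in\R$ there is an embedded, axially symmetric $\mathcal{C}^2$ sphere with non-constant mean curvature that satisfies \eqref{RME} and \eqref{rc} but is not critical for $\mathcal{H}$.
\end{proposition}

\begin{proof}
At a point with $z=0$ and $r>0$, the equations $u=v=0$ do not involve $\mu$ and read
\begin{equation}\label{join}
r'=0\,,\qquad h=\kappa_1=z'/r+2c_o\,.
\end{equation}
Hence two consecutive arcs with $u=v=0$ that meet at such a point, from opposite sides of the $r$-axis, form a $\mathcal{C}^2$ curve.

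\emph{The case $c_o=0$.} In each half-space, \eqref{RME} is now the minimal surface equation of the hyperbolic metric. In the coordinates $r=e^t\tanh\rho$, $\lvert z\rvert=e^t/\cosh\rho$, the hyperbolic area is $2\pi\int\sinh\rho\,(d\rho^2+\cosh^2\!\rho\,dt^2)^{1/2}$. The conservation law for the cyclic variable $t$ gives, for each $k>0$, the catenoid
$$\sinh2\rho=k\cosh w\,,\qquad \cosh\rho\,dt=\frac{dw}{2\sqrt{k^{-2}+\cosh^2w}}\,,\qquad w\in\R\,.$$
This arc has finite Euclidean length, stays away from the axis and has both ends on $\{z=0\}$. Along it, the distance $e^t$ to the origin increases strictly, by a total factor $\lambda(k)$. By Lemma \ref{key}, $\mu:=(\kappa_1-h)/z$ satisfies \eqref{lin}. So $r^2\mu$ is constant, $h'$ is bounded, and the arc is $\mathcal{C}^2$ up to its ends, where \eqref{join} holds.

Let $M(k)$ be the integral of $rh$ over the copy of this arc that starts at $(1,0)$ and lies in $\{z\leq0\}$. On it, $rh\,ds=-r\,dr/z=e^t\cosh\rho\,dt+dz$. Thus $S\leq M\leq\lambda S$, where $S(k):=\int\cosh\rho\,dt$. By dominated convergence, $\lambda\to1$ both as $k\to0$ and as $k\to\infty$, while $S$, and therefore $M$, tends to $0$ and to $\pi/2$, respectively.

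Let $\Gamma_k$ be the curve made of the following five arcs. It begins with the quarter circle from $(0,1)$ to $(1,0)$. It continues outwards along three catenoids with parameters $k$, $1/k$, $k$, placed below, above and below the $r$-axis. It ends with the quarter circle from $(R,0)$ to $(0,R)$, where $R=R(k)=\lambda(k)^2\lambda(1/k)$. This $\mathcal{C}^2$ curve satisfies \eqref{RME}, and it is simple because $e^t$ increases along the catenoids. The integral of $rh$ over $\Gamma_k$ is
$$I(k)=-1+M(k)-\lambda(k)M(1/k)+\lambda(k)\lambda(1/k)M(k)+R(k)\,.$$
It tends to $-\pi/2$ as $k\to0$ and to $\pi$ as $k\to\infty$. Fix $k_0<k_1$ with $I(k_0)<0<I(k_1)$. Then \eqref{rc} holds for some $k\in(k_0,k_1)$.

On the first quarter circle, $h=-1$ and $\mu=0$. On the first catenoid, $h$ goes from $-1$ to $1/\lambda(k)$ by \eqref{join}, so the constant $r^2\mu$ is not zero. Hence $h'=z'\mu$ jumps at $(1,0)$, and the surface is not critical by Proposition \ref{system}.

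\emph{The case $c_o\neq0$.} By rescaling, it suffices to treat small $c_o$ of either sign, and we do so by perturbing the five arcs. Away from the axis, \eqref{lin} and the equations $r'=\cos\varphi$, $z'=\sin\varphi$, $\varphi'=2(h-c_o)-\sin\varphi/r$ form a regular system for $(r,z,\varphi,h,\mu)$. By Lemma \ref{key}, it preserves $u=v=0$. For a curve leaving a pole at height $z_0>0$, \eqref{RME} is the following equation for $\sigma(r)=\sin\varphi$:
$$\sigma(r)=-c_or-\frac2r\int_0^r\frac{x\sqrt{1-\sigma(x)^2}}{z(x)}\,dx\,,\qquad z(x)=z_0+\int_0^x\frac{\sigma}{\sqrt{1-\sigma^2}}\,.$$
On a short interval, the right-hand side is a contraction of $\{\lVert\sigma\rVert_\infty\leq1/2\}$, locally uniformly in $(c_o,z_0)$. Its fixed point gives a $\mathcal{C}^2$ cap, because $\sigma_r$ and $\sigma/r$ have the same limit at $r=0$. (For a cap traversed towards its pole, replace $c_o$ by $-c_o$.) Since the crossings with $\{z=0\}$ are transversal, all these arcs depend continuously on $c_o$ and on their initial data up to the next crossing.

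Given $(k,b)\in[k_0,k_1]\times[1/2,2]$, start with the cap with $z_0=1$. At each of the first three crossings, keep $(r,z,\varphi,h)$ and reset $\mu$ to its initial value on the corresponding catenoid of $\Gamma_k$. Stop at the fourth crossing, and take as fifth arc the cap with $z_0=bR(k)$. Let $D(k,b)$ be the boundary radius of this cap minus the radius of the fourth crossing, and let $J(k,b)$ be the integral of $rh$ over the five arcs. For $c_o=0$,
$$J-D=I(k)\,,\qquad D=(b-1)R(k)\,.$$
So, for small $c_o$, the continuous function $J-D$ is negative on the side $k=k_0$ and positive on $k=k_1$, while $D$ is negative on $b=1/2$ and positive on $b=2$. By the Poincar\'e-Miranda theorem \cite{Mi}, two continuous functions on a rectangle with these signs have a common zero. There, the five arcs form a $\mathcal{C}^2$ curve satisfying \eqref{RME} and \eqref{rc}. As $c_o\to0$, the equation $D=0$ forces $b\to1$. The curve is then $\mathcal{C}^1$ close to some $\Gamma_k$ with $k\in[k_0,k_1]$, hence simple, and $\mu$ still jumps at the first crossing. Thus $H$ is not constant and the surface is not critical.
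\end{proof}

\end{document}
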